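\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
Bocklandt and Le Bruyn conjectured that the automorphisms of a doubled path algebra fixing the moment element act transitively on smooth quiver varieties. We study this action for an arbitrary quiver. For every dimension vector lying deep enough in the fundamental region, and for every parameter, we prove that there is an open orbit if and only if the quiver is obtained from a $2$-edge-connected quiver by attaching at most one leg at each vertex. For all other quivers the conjecture fails at these dimension vectors, since the traces of closed paths made of bridges are nonconstant invariants. No framing is assumed.
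\end{abstract}

\title{Open orbits on quiver varieties and the Bocklandt--Le Bruyn conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Calogero--Moser space $\mathcal C_n$ classifies pairs of $n\times n$ matrices $X,Y$ such that $[X,Y]+I$ has rank one. Berest and Wilson \cite{BW} proved that the automorphisms of $\C\langle x,y\rangle$ fixing $xy-yx$ permute its points transitively.

Now let $Q=(I,E)$ be any connected quiver. Let $A=\C\bar Q$ be the path algebra of its double, and put $\omega=\sum_{a\in E}[a,a^*]$. The group $G_\omega$ of automorphisms of $A$ fixing $\omega$ and the vertices acts on every quiver variety $\M^\lambda(Q,\alpha)$. So does the larger group $\Aut_Q$, in which traces are allowed as coefficients. Ginzburg \cite{Gi} and Bocklandt and Le Bruyn \cite{BL} showed that an infinitesimal version of this action is transitive on the simple modules. This led to the following conjecture.

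\begin{conjecture}[{\cite[Conjecture 5.8]{BL}}]\label{conj}
If all points of $\M^\lambda(Q,\alpha)$ are simple modules, then $\Aut_Q$ acts on it transitively.
\end{conjecture}

Chen, Eshmatov, Eshmatov and Tikaradze \cite{CEET} proved the conjecture for cyclic quivers with one framing arrow and generic $\lambda$. Bielawski and Pidstrygach \cite{BP} proved it for a loop with two framing arrows. Earlier, Artamkin \cite{Ar} had shown that the commutator is the only invariant of a general pair of matrices, which gives an open orbit for a loop with a leg. On $\mathcal C_n$ the action is even infinitely transitive \cite{Ku}. Each of these results concerns a special quiver. Our aim is to find out what happens for all of them.

The answer is expressed in terms of the underlying graph. A \emph{cycle} is a simple cycle of this graph; loops and pairs of parallel edges are cycles. A \emph{bridge} is an edge lying on no cycle. The \emph{core} $B$ is the union of the cycles, and $\delta$ is the characteristic vector of its vertex set. We call $Q$ \emph{admissible} if $B$ is nonempty and connected, and $Q$ is obtained from $B$ by attaching at most one leg (a path) at each vertex. We call $\alpha$ \emph{deep} if
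$$\alpha_i\ge 3\quad\text{and}\quad(\alpha,\epsilon_i)\le-\deg i\qquad\text{for all } i\in I .$$
For a wild quiver, the deep vectors have density one in the fundamental region. Let $T_Q\subset G_\omega$ be the subgroup generated by the triangular automorphisms (see Section~\ref{sec3}). Our main result is the following.

\begin{theorem}\label{main}
Let $Q$ be a connected quiver with at least one edge, let $\alpha$ be deep, and let $\lambda\cdot\alpha=0$. The following are equivalent.
\begin{enumerate}
\item $T_Q$ has an open orbit on $\M^\lambda(Q,\alpha)$.
\item $\Aut_Q$ has an open orbit on $\M^\lambda(Q,\alpha)$.
\item Every $\Aut_Q$-invariant regular function on $\M^\lambda(Q,\alpha)$ is constant.
\item $Q$ is admissible.
\end{enumerate}
\end{theorem}

If $\alpha$ is indivisible and $\lambda$ is general, we are in the setting of Conjecture~\ref{conj}. Thus the conjecture is false for every wild quiver that is not admissible. For admissible quivers and deep vectors it holds on a dense open set.

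Both directions hold more generally. The obstruction is present for all dimension vectors.

\begin{theorem}\label{bridge}
Every $\sigma\in G_\omega$ multiplies each bridge $a$ by a scalar, and $a^*$ by the inverse scalar. The trace of any closed path made of bridges is $\Aut_Q$-invariant on every $\M^\lambda(Q,\alpha)$.
\end{theorem}

In particular $\Aut_Q$ acts trivially when $Q$ is a tree. This includes the Calogero--Moser spaces of all noncyclic finite subgroups of $\mathrm{SL}_2(\C)$. In the next theorem, $\Sigma_0$ is the set of dimension vectors of simple modules over the preprojective algebra.

\begin{theorem}\label{positive}
Let $Q$ be admissible. Assume that $\alpha$ has full support, that $\alpha\ge3$ on some cycle, and that $\alpha$ and $\alpha-\delta$ lie in $\Sigma_0$. Then $T_Q$ has an open orbit on $\M^\lambda(Q,\alpha)$ whenever $\lambda\cdot\alpha=0$.
\end{theorem}

For example, this applies to the Nakajima varieties of a wild quiver without bridges, with a deep dimension vector and an arbitrary framing. We also extend the equivariance theorem of \cite{CEET} to all quivers and to the whole of $G_\omega$.

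\begin{theorem}\label{reflection}
Reflection functors send $\Aut_Q$-orbits to $\Aut_Q$-orbits. Hence, for general $\lambda$, conditions $(2)$, $(3)$, $(4)$ of Theorem~\ref{main} are equivalent for all Weyl group translates of deep vectors.
\end{theorem}

Here is the idea of the proof of Theorem~\ref{positive}. As in \cite{CEET}, we study the Poisson algebra generated by the Hamiltonians of the triangular automorphisms, and we localize by splitting off an eigenvalue. We do not try to generate all functions. Instead we expand the Hamiltonians along the stratum of modules $M\oplus N$, where $M$ has dimension $\delta$. Their quadratic terms are operators on $\Ext^1(M,N)$. We show that these operators generate a special linear or symplectic Lie algebra, and that they determine $N$ locally. The first fact forces an invariant function to be constant across the stratum, and the second forces it to be constant along it.

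We do not determine the complement of the open orbit. In particular, we do not decide when Conjecture~\ref{conj} holds at every point for an admissible quiver. The hypotheses of Theorem~\ref{positive} also leave out some vectors near the walls of the fundamental region.

Section~\ref{sec2} collects the facts on quiver varieties that we use. Theorem~\ref{bridge} is proved in Section~\ref{sec3} and Theorem~\ref{reflection} in Section~\ref{sec4}. Section~\ref{sec5} deduces Theorems~\ref{positive} and~\ref{main} from a generation statement, which is proved in the Appendix.

We end with an application. By \cite[Theorem 2.2]{AFKKZ}, if the group generated by all $\mathbb G_a$-actions on an affine variety of dimension at least two has an open orbit, then it is infinitely transitive on that orbit. So all the varieties of Theorem~\ref{positive} have this property.

\section{Quiver varieties}\label{sec2}

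\subsection{Preliminaries on quivers}
Paths are composed from right to left, and $e_i$ is the trivial path at $i$. Put $\sg(a)=1$ and $\sg(a^*)=-1$ for $a\in E$, so that $\omega=\sum_{a\in\bar Q}\sg(a)aa^*$. We write $a\to j$ if the arrow $a$ ends at $j$. Let $(\,,)$ be the symmetric Cartan form, and put $p(\alpha)=1-\frac12(\alpha,\alpha)$. The fundamental region consists of the nonzero $\alpha\ge0$ with connected support such that $(\alpha,\epsilon_i)\le0$ for all $i$.

A \emph{block} of $B$ is a loop or a maximal $2$-connected subgraph. Any two edges at a vertex that lie in the same block lie on a common cycle.

\subsection{Deformed preprojective algebras}
Let $\Pi^\lambda=A/(\omega-\sum\lambda_ie_i)$, and let $\mu$ be the moment map on $\Rep(\bar Q,\alpha)$. The variety $\M^\lambda(Q,\alpha)=\mu^{-1}(\lambda)/\!/\mathrm{GL}(\alpha)$ classifies semisimple $\Pi^\lambda$-modules. Its functions are generated by traces of closed paths.

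Let $\Sigma_\lambda$ be the set of positive roots $\alpha\perp\lambda$ such that $p(\alpha)>\sum p(\beta_k)$ for every proper decomposition $\alpha=\sum\beta_k$ into positive roots orthogonal to $\lambda$. Note that $\Sigma_0\cap\lambda^\perp\subset\Sigma_\lambda$. We use three results.

\begin{enumerate}
\item[(F1)] \cite[Theorem 1.2]{CB1}. There is a simple $\Pi^\lambda$-module of dimension $\alpha$ if and only if $\alpha\in\Sigma_\lambda$. In that case $\mu^{-1}(\lambda)$ is reduced and irreducible, its general point is simple, and $\dim\M^\lambda(Q,\alpha)=2p(\alpha)$.
\item[(F2)] \cite[Theorem 8.1]{CB1}. Suppose that $\alpha$ lies in the fundamental region but not in $\Sigma_0$. Then either its support is extended Dynkin, or its support has a bridge joining $j$ to $k$, where $\alpha_j=1$ and either $\alpha_k=1$ or the side containing $k$ is extended Dynkin.
\item[(F3)] \cite{CB2}, \cite[Section 3]{BS}. Let $M\not\cong N$ be simple $\Pi^0$-modules of dimensions $\beta,\gamma$. Then $\cE=\Ext^1(M,N)$ has dimension $-(\beta,\gamma)$. At $M\oplus N$, the Poisson variety $\M^0(Q,\beta+\gamma)$ is formally the product of $\M^0(Q,\beta)\times\M^0(Q,\gamma)$ and the cone
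$$\{(\nu,\bar\nu)\in\cE\oplus\cE^*:\langle\bar\nu,\nu\rangle=0\}/\!/\C^*.$$
\end{enumerate}

\begin{lemma}\label{deform}
Let $\alpha\in\Sigma_0$ and $\lambda\cdot\alpha=0$. Homogeneous invariant functions on $\Rep(\bar Q,\alpha)$ that are algebraically independent on $\M^0(Q,\alpha)$ are algebraically independent on $\M^\lambda(Q,\alpha)$.
\end{lemma}

\begin{proof}
Choose a simple $\rho\in\mu^{-1}(0)$ at which their differentials are independent on $\ker d\mu$. The map $\mu$, with values in the traceless matrices, is smooth at $\rho$. So the same holds at a nearby simple point of $\mu^{-1}(\varepsilon^2\lambda)$. Now rescale by $\varepsilon^{-1}$.
\end{proof}

\section{Group action on quiver varieties}\label{sec3}

\subsection{The three groups}
Let $\mathcal N$ be the symmetric algebra of $A/[A,A]$. By definition, $\Aut_Q$ consists of the automorphisms of $\mathcal N\otimes A$ that commute with the trace map and fix $\omega$ and the vertices. A representation $\rho$ defines a character $\chi$ of $\mathcal N$, and $\sigma$ sends $\rho$ to $(\chi\otimes\rho)\circ\sigma|_A$.

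\begin{lemma}\label{sameorbits}
The groups $\Aut_Q$ and $G_\omega$ have the same orbits.
\end{lemma}

\begin{proof}
An element $\sigma\in\Aut_Q$ preserves $\mathcal N$. It therefore induces an isomorphism between the specializations of $\mathcal N\otimes A$ at $\chi\circ\sigma$ and at $\chi$. Both are copies of $A$. So $(\chi\otimes1)\circ\sigma|_A$ lies in $G_\omega$, and it moves $\rho$ as $\sigma$ does.
\end{proof}

A closed path is \emph{isotropic} if there is no edge $a$ for which it contains both $a$ and $a^*$. The Hamiltonian flow of its trace fixes the arrows occurring in it, and adds its cyclic derivatives to their duals. These flows are the \emph{triangular automorphisms}; they generate $T_Q$. Let $\g$ be the Lie algebra of functions on $\Rep(\bar Q,\alpha)$ generated, under the Poisson bracket, by the traces of isotropic closed paths. It is graded and $T_Q$-stable.

By \cite[Section 1]{AFKKZ}, a group generated by $\mathbb G_a$-actions has an open orbit if and only if it has no nonconstant rational invariant. Moreover, the tangent spaces of its orbits are spanned by the conjugates of the generating vector fields. Hence $T_Q$ has an open orbit on $\M^\lambda(Q,\alpha)$ if and only if $\g$ contains $2p(\alpha)$ functions that are algebraically independent on it. By Lemma~\ref{deform}, it is enough to prove Theorem~\ref{positive} for $\lambda=0$.

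\subsection{Bridges}
Makar-Limanov \cite{ML} constructed a skew field $D$ over $\C$ that contains a free algebra of countable rank. Kolesnikov \cite{Ko} proved that every element of $D*_\C\C[X]$ with more than one homogeneous component in $X$ has a nonzero root in $D$.

\begin{proof}[Proof of Theorem~\ref{bridge}]
Let $a:j\to i$ be a bridge. Let $Q'\ni i$ and $Q''\ni j$ be its two sides. The ideal $AaA$ is generated by all paths from $Q''$ to $Q'$, so it is $\sigma$-stable. Thus $f=\sigma(a)$ satisfies $AfA=AaA$.

Represent $\bar Q$ by placing $D$ at each vertex, $X\in D$ on $a$, and free generators on the other arrows. If $f$ vanishes in this representation, then so does $a$. By Kolesnikov's theorem, $f$ is homogeneous in $a$. Its degree is one, because $a\in AfA$.

It follows that $f=u\cdot a$ with $u\in e_i\C\bar Q'e_i\otimes(e_j\C\bar Q''e_j)^{\rm op}$. The relation $a\in AfA$ shows that $u$ is left invertible. This tensor product of free algebras is a graded domain, so $u$ is a scalar. The same argument applies to $a^*$.

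In $A/[A,A]$, the sum of the components of $\omega$ at the vertices of $Q'$ equals $\pm aa^*$. So the two scalars are mutually inverse. A closed path made of bridges uses $a$ and $a^*$ equally often, and is therefore fixed by $\sigma$. Lemma~\ref{sameorbits} completes the proof.
\end{proof}

\begin{proposition}\label{negative}
Suppose that $Q$ is not admissible, $\alpha\in\Sigma_0$, all $\alpha_i\ge2$, and $\lambda\cdot\alpha=0$. Then the trace of some closed path made of bridges is nonconstant on $\M^\lambda(Q,\alpha)$.
\end{proposition}

\begin{proof}
If $Q$ is a tree, these traces generate all functions, and $p(\alpha)>0$ because $\alpha$ is an imaginary root. (A real root in $\Sigma_0$ is a coordinate vector.) In the remaining cases we find a $\Pi^0$-module of dimension at most $\alpha$ on which such a trace, of positive degree, is nonzero. This suffices by Lemma~\ref{deform}.

Put $\xi=E_{12}+E_{21}\in\End\C^2$. On a cycle, place $\C^2$ at each vertex and $\mathrm{diag}(1,2)$ on the arrows going one way. The reverse arrows can be chosen so that the moment map is $\pm\xi$ at a given vertex and zero at the others. Along a path, the identity in one direction and $\pm\xi$ in the other carry $\xi$ from one end to the other.

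If $B$ is disconnected, join two cycles in different components by a shortest path. This path contains a bridge $a$, and the resulting module has $\tr(aa^*)^2=2$.

Otherwise, some vertex $j$ has two bridges $a,b$ pointing away from $B$. Carry $\xi$ from a nearest cycle to $j$. Place $\C$ at the far ends of $a$ and $b$, with $a^*a=\pm E_{12}$ and $b^*b=\pm E_{21}$. For suitable signs this is a module, and $\tr(a^*ab^*b)=\pm1$.
\end{proof}

\section{Equivariance of reflections}\label{sec4}

Let $i$ be a loop-free vertex with $\lambda_i\ne0$, and put $A'=(1-e_i)A(1-e_i)$. Let $\mathbf a$ be the row $(\sg(a)a)_{a\to i}$ and $\mathbf b$ the column $(a^*)_{a\to i}$, so that $e_i\omega=\mathbf{ab}$. Then $A'$ is a path algebra. Its arrows are those of $\bar Q$ that avoid $i$, together with the entries of $Z=\mathbf{ba}$. Let $\tau$ be its automorphism $Z\mapsto Z-\lambda_i$.

A $\Pi^\lambda$-module $\rho$ is determined by $\rho|_{A'}$. The reflection functor $\mathcal R_i$ of \cite{CBH} is given by $\mathcal R_i(\rho)|_{A'}=\rho\circ\tau$. For general $\lambda$ it induces an isomorphism of quiver varieties \cite{M}.

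\begin{proof}[Proof of Theorem~\ref{reflection}]
Let $\sigma\in G_\omega$. Then $\sigma(\mathbf a)=\mathbf aU$ and $\sigma(\mathbf b)=U'\mathbf b$ for unique invertible matrices $U,U'$ over $A'$. Since $\sigma$ fixes $\mathbf{ab}$, we have $U'=U^{-1}$. Hence $\sigma(Z)=U^{-1}ZU$.

Put $U_1=\tau^{-1}(U)$. Then $\tau^{-1}\sigma\tau$ sends $Z$ to $U_1^{-1}ZU_1$. It therefore extends to an automorphism $\sigma'$ of $A$ with $\sigma'(\mathbf a)=\mathbf aU_1$ and $\sigma'(\mathbf b)=U_1^{-1}\mathbf b$. Clearly $\sigma'$ fixes $e_i\omega$. It fixes $e_j\omega$ for $j\ne i$, because $\tau$ changes this element by a multiple of $e_j$.

So $\sigma'\in G_\omega$, and $\mathcal R_i(\rho\circ\sigma)\cong\mathcal R_i(\rho)\circ\sigma'$. The same applies to the inverse functor. Now use Lemma~\ref{sameorbits}.
\end{proof}

\section{Proof of Theorems~\ref{positive} and~\ref{main}}\label{sec5}

From now on $Q$ and $\alpha$ satisfy the hypotheses of Theorem~\ref{positive}, $\lambda=0$ and $\gamma=\alpha-\delta$.

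\subsection{Hamiltonians along a stratum}
A $\Pi^0$-module $M$ of dimension $\delta$ is given by scalars $a_M$ for $a\in\bar B$. The numbers $z_a=\sg(a)a_Ma^*_M$ form a circulation on $B$: we have $z_{a^*}=-z_a$ and $\sum_{a\to j}z_a=0$. We take $M$ general. As $B$ has no bridges, all $z_a$ are nonzero and $M$ is simple.

Let $N$ be a simple module of dimension $\gamma$. We take it \emph{small}, that is, we multiply its arrows by a small number $\varepsilon$. The modules $M\oplus N$ form a stratum $\cS$, which is locally $\M^0(Q,\delta)\times\M^0(Q,\gamma)$.

Let $c_1,c_2,\dots$ be the arrows of a leg, pointing away from $B$. By the preprojective relations, a $\bar B$-submodule $N'$ of $N$ extends to a submodule with the spaces $c_r\cdots c_1N'$ on the leg. So $N|_{\bar B}$ is simple and $c_1$ is surjective. By the same relations, $N|_{\bar B}$ determines $N$.

Near $M\oplus N$, write the arrows in block form. Let $\nu$ be the collection of blocks $M\to N$, and $\bar\nu$ the collection of blocks $N\to M$. The symplectic form gives a pairing $\langle\bar\nu,\nu\rangle$. The linearized gauge action and moment map give a complex
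$$\textstyle\bigoplus_{j\in B}N_j\xrightarrow{\ d_0\ }\{\nu\}\xrightarrow{\ d_1\ }\bigoplus_{j\in B}N_j ,$$
whose cohomology is $\cE=\Ext^1(M,N)$. We have $\dim\cE=-(\delta,\gamma)\ge2$, because $p(\alpha)>p(\delta)+p(\gamma)$. Let $K$ be the space of cocycles supported on $\bar B$. It maps onto $\cE$, since the arrows $c_1$ are surjective.

Let $\cP$ be the Poisson algebra of germs at $M\oplus N$ of holomorphic functions of finitely many elements of $\g$. At a block diagonal point, the term of $F\in\cP$ that is bilinear in $(\bar\nu,\nu)$ has the form $\langle\bar\nu,L_F\nu\rangle$. Call $F$ \emph{critical} if $F$ and $dF$ vanish at the points representing $\cS$. In that case gauge invariance gives $L_Fd_0=0$ and $d_1L_F=0$. So $L_F$ acts on $\cE$, with the same trace as on the space of all $\nu$.

\begin{lemma}\label{traceless}
For critical $F\in\cP$, the operators $L_F$ form a Lie algebra $\h$ of sections of $\mathfrak{sl}(\cE)$ over $\cS$.
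\end{lemma}

\begin{proof}
Up to sign, $L_F$ is the linearization of the Hamiltonian vector field of $F$ in the directions $\nu$. This gives closure under brackets. It also gives
$$\tr L_{\{f,f'\}}=\pm\big(\{f,\tr L_{f'}\}-\{f',\tr L_f\}\big)$$
on the block diagonal locus. For the trace $f$ of an isotropic path we have $L_f^2=0$. Hence $\tr L_f=0$ for all $f\in\g$. By the chain rule, the same holds for all elements of $\cP$.
\end{proof}

\subsection{Hamiltonians attached to a cycle}\label{cyc}
Let $C$ be an oriented cycle with vertices $j\in\mathbb Z/m$. Let $x_j:j\to j+1$ be its arrows, and put $y_j=\sg(x_j)x_j^*$. With $x=\sum x_j$ and $y=\sum y_j$, the moment map of $C$ is $\xi=[x,y]$.

Near $M\oplus N$, the operator $x^m$ has at each vertex a simple eigenvalue $t^m$ close to its value on $M$. Let $P=\sum P_j$ be the spectral projector. Choose bases of the lines $\operatorname{im}P_j$ in which $x$ is $t$ times the cyclic shift $\Sigma$. With respect to $P$,
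$$x=\begin{pmatrix}t\Sigma&0\\0&x'\end{pmatrix},\qquad
y=\begin{pmatrix}y^0&\bar\beta\\ \beta&y'\end{pmatrix},\qquad
\xi=\begin{pmatrix}h&\bw\\ \bv&[x',y']\end{pmatrix}.$$
Write $ty^0_j=s+H_j$ with $\sum H_j=0$. Then $h_j=H_{j-1}-H_j$, and
\begin{equation}\label{beta}
\beta=-\sum_{p\ge0}x'^{\,p}\,\bv\,(t\Sigma)^{-p-1},\qquad
\bar\beta=\sum_{p\ge0}(t\Sigma)^{-p-1}\,\bw\,x'^{\,p}.
\end{equation}
So $(x,y)$ is determined by $t,s,x',y',\xi$. On $\cS$ we have $s+H_j=z_{x_j}$.

\begin{lemma}\label{ts}
The functions $t$ and $s$ lie in $\cP$. In the variables $t,s,x',y',\xi$, their Hamiltonian vector fields are nonzero constant multiples of $t\partial_s$ and $t\partial_t$, modulo gauge. As $C$ varies, the restrictions of these functions to $\cS$ contain local coordinates on $\M^0(Q,\delta)$.
\end{lemma}

\begin{proof}
The function $t$ is a holomorphic function of the traces $\tr x^{mk}$. Its flow adds the same constant to all the $y^0_j$, which gives $t\partial_s$.

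For $n=mk\ge2$, the function $\tr y^n\in\g$ is a polynomial $mt^{-n}s^n+O(s^{n-2})$ in $s$. Applying $\partial_s^{n-1}$ shows that $s\in\cP$. The flow of $ms=\tr(Pxy)$ has $\dot x=\pm Px$ and preserves $s$ and $\xi$. It preserves $y'$ too, because $Px$ does not change when only $x'$ is varied. This gives $t\partial_t$.

On $\cS$, the function $t^m$ is the holonomy of $M$ along $C$, and $ms=\sum_jz_{x_j}$. The last statement follows, since the standard inner product is nondegenerate on the space of circulations.
\end{proof}

We next describe the linear parts of $\bv$ and $\bw$. Let $d_1^C$ be the linearization of $\xi$, and put $\kappa=\xi_N-h$. This operator preserves each $N_j$, and $d_1^Cd_0=-\kappa$. For each $\nu$ there is a unique $g(\nu)\in N|_C$ such that $\nu-d_0g(\nu)$ vanishes on the arrows $x_j$. The linear part of $\bv$, denoted by the same letter, is
$$\bv(\nu)=d_1^C\nu+\kappa\,g(\nu)\in N|_C .$$
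For $\zeta\in N|_C$, let $\iota(\zeta)\in K$ be the unique cochain supported on $\bar C$ with $g(\iota(\zeta))=\zeta$ and $d_1^C\iota(\zeta)=0$. Then
\begin{equation}\label{viota}
\bv\iota=\kappa .
\end{equation}
The linear part of $\bw\zeta$ is $\pm\langle\bar\nu,\iota(\zeta)\rangle$. Indeed, both vanish on coboundaries, and they agree when $\bar\nu$ vanishes on the $x_j$.

Put $\Delta(s)=\prod_l(s+H_l)$ and $n=mk$, with $k$ large. For $d\in\mathbb Z$ define
\begin{equation}\label{theta}
\theta_d(s)=\sum_{i\in\mathbb Z/m}\ \sum_{r=0}^{n-2}\ \sum_{p_1+p_2=r+d}
\frac{\Delta(s)^k}{\prod_{l=i+p_2-r-1}^{\,i+p_2}(s+H_l)}\;x^{p_1}y^rx^{p_2}e_i .
\end{equation}
This is a polynomial in $s$. The denominator runs over the $r$ edges traversed by $y^r$ and one more edge on each side.

Let $H$ be a value taken by exactly $\ell\ge1$ of the numbers $H_l(M)$. For $p,r\ge0$, let $\theta_{p,r}^H$ be the coefficient of $(s+H)^{k\ell-r-2}$ in $\theta_{p-r}(s)$, evaluated at $M$.

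\begin{lemma}\label{cycleops}
The Lie algebra $\h$ contains $\iota\theta\bv$ for $\theta=x^d$ and $\theta=y^d$ with $d\ge1$, and for $\theta=\theta^H_{p,r}$.
\end{lemma}

\begin{proof}
The part of $\tr y^n$ that is quadratic in $\beta,\bar\beta$ is $n\sum_r\tr\big(\bar\beta y'^r\beta(y^0)^{n-2-r}\big)$. By \eqref{beta},
\begin{equation}\label{expand}
t^n\tr y^n=m\Delta(s)^k+t^n\tr y'^n-n\sum_dt^{-d}\,\bw\,\theta_d(s)\,\bv+\cdots .
\end{equation}
Here $\theta_d$ is evaluated at $x',y'$, and the omitted terms are at least quartic in $\bv,\bw$.

The coefficient of each $t^{-d}s^j$ in \eqref{expand} lies in $\cP$. To see this, multiply by a power of $\det(t^m-x'^m)$, whose coefficients lie in $\cP$. The result is a Laurent polynomial in $t$ and a polynomial in $s$. Its coefficients lie in $\cP$ by Lemma~\ref{ts}, and we can divide back in Laurent series.

For $0<|d|<n$ these coefficients are critical. The leading coefficient of $\theta_d(s)$ is a nonzero multiple of $x^d$ if $d>0$, and is $y^{-d}$ if $d<0$. This gives the first two families.

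By Lemma~\ref{ts}, there is $\hat H\in\cP$ whose restriction to $\cS$ is the function $H$. Expand the coefficient of $t^{-d}$ in powers of $s+\hat H$. For $d\neq0$ this gives $\theta^H_{p,r}$. For $d=0$ there is an extra term, namely the coefficient of $(s+\hat H)^{k\ell-r-2}$ in $m\Delta(s)^k$. It lies in the square of the ideal generated by the $\ell$ invariant functions $H_l-\hat H$ that vanish on $\cS$. So it is critical and has no term bilinear in $(\bar\nu,\nu)$.
\end{proof}

\subsection{Hamiltonians attached to a vertex}\label{vertex}
For an arrow $a\to j$ of $\bar B$, divide the block $M\to N$ of $a$ by $a_M$ to get $\nu_a\in N_j$. Divide the block $N\to M$ of $a^*$ by $a_M^*$ to get $\bar\nu_a\in N_j^*$. The pairing becomes $\sum z_a\bar\nu_a\nu_a$. As $\varepsilon\to0$, the space $K$ tends to $\bigoplus_jK_j\otimes N_j$, where
$$K_j=\Big\{(\nu_a)_{a\to j}\ :\ \nu_a\in\C,\ \sum z_a\nu_a=0\Big\}.$$
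The coboundaries tend to the constant vectors. Let $\bk_{ab}\in K_j$ have entries $1/z_a$ at $a$, $-1/z_b$ at $b$, and zero elsewhere.

If the cycle $C$ enters $j$ by $a$ and leaves by $b^*$, then $h_j=z_a+z_b$. In the limit, up to nonzero factors,
\begin{equation}\label{limit}
g_j(\nu)=\nu_a,\qquad\bv_j(\nu)=\nu_a-\nu_b,\qquad\iota(\zeta)=\bk_{ab}\otimes\zeta\quad(\zeta\in N_j).
\end{equation}

\begin{lemma}\label{vertexops}
\begin{enumerate}
\item Let $C,C'$ be cycles in different blocks, entering $j$ by $a,a'$ and leaving by $b^*,b'^*$. There is $\Gamma\in\h$ with $\bv\Gamma\iota=\pm e_j$, where $\bv$ and $\iota$ belong to $C$. Its limit acts on $K_j$ by $\nu\mapsto\pm(\nu_a-\nu_{a'})\bk_{bb'}$.
\item Let $a,b,c\to j$ be distinct arrows of one block. There is $\Omega\in\h$ whose limit acts on $K_j$ by $\nu\mapsto\pm\big((\nu_a-\nu_c)\bk_{bc}-(\nu_b-\nu_c)\bk_{ac}\big)$.
\end{enumerate}
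Both operators are convergent series of paths in $N$, and their limits preserve every $K_i$.
\end{lemma}

\begin{proof}
(1) Every word in the two cycles is isotropic. So $F=1-\tr(P_jP'_j)$ lies in $\cP$. Its quadratic term is $(\bar g_j-\bar g'_j)(g_j-g'_j)$, where $g_j$ and $\bar g_j$ are the off-diagonal blocks of $P_j$ to first order. Put $\Gamma=L_F$.

The cycles have no common edge, so $(g_j-g_j')\iota=e_j$. The cochain dual to $\bar g_j\zeta$ is supported on the arrows $y_l$, and $d_1^C$ sends it to $\pm\zeta$. The cochain dual to $\bar g'_j\zeta$ is supported on $\bar C'$. Hence $\bv\Gamma\iota=\pm e_j$. The limit is given by \eqref{limit}.

(2) The block remains connected when $j$ is removed. So $a,b,c$ are the last arrows of three internally disjoint paths from some vertex to $j$. Each ordered pair of these paths defines an oriented cycle, with an eigenvalue $t_{ab}$ and so on. Take
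$$F=\log\frac{t_{ab}t_{bc}t_{ca}}{t_{ba}t_{cb}t_{ac}},\qquad\Omega=L_F.$$
The function $F$ vanishes at all block diagonal points. At $N=0$, the quadratic term of the logarithm of an eigenvalue is $\sum\bar\nu_f\nu_e$, summed over the consecutive arrows $e,f^*$ of the cycle. The terms at $j$ add up to $\pm\big((\bar\nu_b-\bar\nu_c)(\nu_a-\nu_c)-(\bar\nu_a-\bar\nu_c)(\nu_b-\nu_c)\big)$.
\end{proof}

The following proposition is proved in the Appendix.

\begin{proposition}\label{generation}
There is a nonempty open subset of $\cS$, in the classical topology, on which the operators of Lemmas~\ref{cycleops} and~\ref{vertexops} have the following properties.
\begin{enumerate}
\item[(a)] They generate $\End\cE$ as an associative algebra, and their linear span contains an operator of rank one.
\item[(b)] For fixed $M$, consider the traces of their products and the traces on $N$ of powers of cycles. The differentials of these functions span the cotangent space of $\M^0(Q,\gamma)$.
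\end{enumerate}
\end{proposition}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Let $\phi\ne0$ be a $T_Q$-invariant rational function on $\M^0(Q,\alpha)$. By Section~\ref{sec3}, we have to show that it is constant. It Poisson commutes with $\cP$.

We work near a general point of the open set of Proposition~\ref{generation}. Let $\cI$ be the ideal of $\cS$ in the analytic local ring. By (F3), the associated graded ring is the ring of functions on the bundle with fibre
$$\{\nu\otimes\bar\nu:\langle\bar\nu,\nu\rangle=0\}\subset\End\cE .$$
It is a domain, so the $\cI$-adic order is a valuation. The ideal $\cI$ is Poisson. The bracket lowers orders by at most one, and it induces the fibrewise bracket on leading terms. We have $\cI/\cI^2=\mathfrak{sl}(\cE)$. By Lemma~\ref{traceless}, the class of a critical $F$ is $L_F$.

Let $\h_\rho$ be the space of values of $\h$ at a point $\rho$. By Proposition~\ref{generation}(a), it is an irreducible subalgebra of $\mathfrak{sl}(\cE)$ containing an element of rank one. By Cartan's classification \cite{GQS}, such an algebra is $\mathfrak{sl}(\cE)$ or $\mathfrak{sp}(\cE)$. In both cases the corresponding group has a dense orbit on the fibre.

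The leading term of $\phi$ commutes fibrewise with $\h$, so it is constant on the fibres. Hence $\phi$ has order zero, and its leading term is a function $\phi_0$ on $\cS$. We may assume that $\phi_0$ is holomorphic. Lift it to a holomorphic germ $\tilde\phi_0$, and write $\phi=\tilde\phi_0+\phi_1$ with $\phi_1$ of order at least one. Let $\eta$ be the Hamiltonian vector field of $\phi_0$ on $\cS$. It kills the restrictions to $\cS$ of all elements of $\cP$. These include coordinates on $\M^0(Q,\delta)$, and the traces on $N$ of powers of cycles.

The operator $\{\tilde\phi_0,\cdot\}$ on $\cI/\cI^2$ is a derivation of the bundle $\mathfrak{sl}(\cE)$ over $\eta$. In a local trivialization it has the form $\eta+\operatorname{ad}\Phi$. Let $F$ be critical and $U=L_F$. The terms of order one in $\{\phi,F\}=0$ give
$$\eta U+[\Phi,U]+\{\phi_1',U\}_{\rm fibre}=0,$$
where $\phi'_1$ is the part of $\phi_1$ of order one. At a general point $\rho$, the last two terms depend only on $U(\rho)$. Therefore $U(\rho)\mapsto(\eta U)(\rho)$ is a well-defined linear map $\h_\rho\to\mathfrak{sl}(\cE)$. It is a cocycle, since $\eta$ is a derivation. By Whitehead's lemma it is a coboundary.

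Consequently $\eta$ kills $\tr(U_1\cdots U_k)$ for all $U_1,\dots,U_k\in\h$. By Proposition~\ref{generation}(b), $\eta=0$. So $\phi_0$ is a constant $c$. The invariant $\phi-c$ has positive order. We showed that a nonzero invariant has order zero, so $\phi=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $(\delta,\epsilon_i)\ge-\deg i$. So $\alpha$ and $\alpha-\delta$ lie in the fundamental region, and all their entries are at least $2$. The quiver is not extended Dynkin, because all $(\alpha,\epsilon_i)$ are negative. By (F2), both vectors lie in $\Sigma_0$.

Theorem~\ref{positive} gives $(4)\Rightarrow(1)$. The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Theorem~\ref{bridge} and Proposition~\ref{negative} give $(3)\Rightarrow(4)$.
\end{proof}

\section{Appendix. Proof of Proposition~\ref{generation}}

Fix a general $M$. Let $\mathbb K$ be the field of meromorphic functions of $N$ that are algebraic over the traces in (b). Let $\cB$ be the $\mathbb K$-algebra generated by our operators, acting on $K$. The conditions established below are open in $(M,N)$.

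Call a vertex of $B$ \emph{inner} if it has degree two in $B$, and a \emph{branch vertex} otherwise. Let $j$ be a vertex of a cycle $C$. If $j$ has degree two in the block of $C$, then $h_j=0$. Otherwise there is a path outside $C$ from $j$ to another vertex of $C$. Varying the circulation along this path and an arc of $C$ shows that $h_j$ is nonzero and differs from all the other $h_i$. In particular, a branch vertex with $h_j=0$ also lies on a cycle of another block.

\subsection{A starting operator}
Let $C_0$ be a cycle on which $\gamma\ge2$. At some point of the irreducible variety $\mu^{-1}(0)$ for $\gamma$, the operator $x^m$ has a simple nonzero eigenvalue at each vertex of $C_0$. So this holds for general $N$. Let $\psi_j\in N_j$ and $\psi_j^*\in N_j^*$ be the eigenvectors, with $\psi_j^*\psi_j=1$. Normalize them so that $\psi=\sum\psi_j$ and $\psi^*=\sum\psi_j^*$ are eigenvectors of $x$. Put
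$$J_j=\iota(\psi_j)\otimes\psi_j^*\bv_j,\qquad J=\sum_jJ_j .$$
The spectral projector $\sum\psi_j\psi_j^*$ is a polynomial in $x^m$ over $\mathbb K$, without constant term. So $J\in\cB$. By \eqref{viota}, $J_iJ_j=\delta_{ij}c_jJ_j$, where $c_j=\psi_j^*\kappa\psi_j$. If $c_o$ is nonzero and differs from the other $c_j$, then $J_o$ is a polynomial in $J$ over $\mathbb K$.

\begin{lemma}\label{seed}
For general small $N$, there is $o\in C_0$ with $J_o\in\cB$. If $B\ne C_0$, we can take $o$ to be a branch vertex. If $B=C_0$, we can arrange that $\xi\psi_o\ne0$ and $\psi_o^*\xi\neq0$.
\end{lemma}

\begin{proof}
Let $B\ne C_0$. If $h_o\ne0$ for some $o$, use $c_j=-h_j+O(\varepsilon^2)$. Otherwise let $o$ be any branch vertex on $C_0$. Lemma~\ref{vertexops}(1) gives $J\Gamma J=\pm J_o$.

Let $B=C_0$. Then $h=0$ and $\kappa=\xi$. At a vertex without a leg, $\xi_j=0$ and $\bv_j$ vanishes on $K$. We have $\xi\psi\ne0$. For otherwise $y\psi\in\C\psi$, and the $\psi_j$ span a proper $\bar B$-submodule. In the same way $\psi^*\xi\ne0$. This settles the case of a single leg, where $J=J_o$.

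If there are several legs, take $\C^2$ on the cycle, with $x_j=\mathrm{diag}(1,2)$, and $\C$ at the first vertex of each leg. At the legs, choose nilpotent matrices $\xi_j$ with diagonals $(c_j,-c_j)$, where the $c_j$ are distinct, nonzero and have sum zero. Then $[x,y]=\xi$ can be solved for $y$. Adding zero summands gives a module of dimension $\gamma$. By irreducibility, the $c_j$ at the legs are distinct and nonzero for general $N$.
\end{proof}

It now suffices to prove three statements.
\begin{enumerate}
\item[(i)] The vector $\iota(\psi_o)$ generates $K$ under $\cB$.
\item[(ii)] The functions $\tr(XJ_o)$, for $X\in\cB$, have differentials spanning the cotangent space of $\M^0(Q,\gamma)$.
\item[(iii)] The vector $\iota(\psi)$ is not a coboundary.
\end{enumerate}
Indeed, passing to dual modules preserves our family of Hamiltonians and exchanges $\iota$ with $\bv$. So (i) and (iii) also give the dual statements for $\psi_o^*\bv_o$ and $\psi^*\bv$. Then (i) shows that the ideal generated by $J_o$ spans $\End\cE$. By (iii), the operator $\iota(\psi)\otimes\psi^*\bv$ has rank one on $\cE$. It is a linear combination of the $\iota x^d\bv$, because $\frac1m\psi\psi^*$ is a spectral projector of $x$. Finally, (ii) gives (b).

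For (ii) we use the fact that a nonzero matrix coefficient determines a simple module. Hence the functions $\psi_o^*u\psi_o$, for $u\in e_o\C\bar Be_o$, have spanning differentials at a general $N$. When $B=C_0$, so do the functions $\psi_o^*\xi u\xi\psi_o$.

Put $u_{p,r}=\sum_{p_1+p_2=p}x^{p_1}y^rx^{p_2}$.

\subsection{The core is a cycle}
Here all $H_l$ vanish, and $\theta^0_{p,r}=u_{p,r}$. By \eqref{viota}, the product of $\iota u\bv$ and $\iota u'\bv$ is $\iota u\xi u'\bv$. A word with $p$ letters $x$ and $r$ letters $y$ equals $\frac1{p+1}u_{p,r}$ plus a combination of elements $u\xi u'$, with $u$ and $u'$ shorter. By induction, $\iota u\bv\in\cB$ for every word $u$.

The vectors $\iota(u\xi\psi_o)$ span $K=\iota(N|_B)$, because $N|_{\bar B}$ is simple. This is (i). We have $\tr(\iota u\bv J_o)=\psi_o^*\xi u\xi\psi_o$, which gives (ii). Finally $\bv\iota(\psi)=\xi\psi\ne0$, while $\bv$ kills coboundaries. This is (iii).

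\subsection{The core is not a cycle}
By \eqref{limit}, the limit of $\iota(\psi)$ is not constant at the branch vertex $o$. This proves (iii).

\begin{lemma}\label{degzero}
If $a,b\to j$ are distinct arrows of one block, then $\bk_{ab}$ generates $K_j$ under the limits of the operators $\Gamma$ and $\Omega$.
\end{lemma}

\begin{proof}
If $j$ is inner, then $K_j$ is a line. Suppose that $j$ lies in several blocks. The operators $\Gamma$, applied to $\bk_{ab}$, give $\bk_{cc'}$ for all $c$ in the block of $a$ and all $c'$ outside it. These vectors span $K_j$.

Suppose that $j$ is a branch vertex lying in a single block. With respect to the form $\sum z_a\nu_a\nu'_a$, the operators $\Omega$ span the action of $\Lambda^2K_j$ on $K_j$. The vector $\bk_{ab}$ has square $1/z_a+1/z_b\ne0$, so it generates $K_j$.
\end{proof}

Let $\hat A$ be the completion of $\C\bar B$ with respect to path length. All our formulas make sense with $N$ replaced by the left module $\hat Ae_o$. Let $\mathsf K$ be the resulting space of cocycles, filtered by length. Then
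$$\gr\mathsf K=\bigoplus_jK_j\otimes e_j\C\bar Be_o .$$
Let $\mathsf S\subset\mathsf K$ be the subspace generated by $\iota(e_o)$ under our operators, where $\iota$ belongs to $C_0$.

\begin{lemma}\label{nakayama}
We have $\gr\mathsf S=\gr\mathsf K$.
\end{lemma}

This lemma completes the proof. Apply its elements to $\psi_o$ and let $\varepsilon\to0$. After rescaling, we obtain all the vectors $\nu\otimes u\psi_o$ with $\nu\in K_j$. They span the limit of $K$, which gives (i) for small $\varepsilon$. Next, by \eqref{limit}, for each closed path $u$ at $o$ there is $X$ such that
$$\tr(XJ_o)=\psi_o^*(u+\text{longer paths})\psi_o .$$
After division by $\varepsilon^{|u|}$, these holomorphic functions converge to $\psi_o^*u\psi_o$. This gives (ii).

\begin{proof}[Proof of Lemma~\ref{nakayama}]
Call a homogeneous element $u\in e_j\C\bar Be_o$ \emph{reached} if $K_j\otimes u\subset\gr\mathsf S$. By Lemma~\ref{degzero}, it is enough to have $\bk_{ab}\otimes u\in\gr\mathsf S$ for one pair $a,b$ in a block. In particular $e_o$ is reached. Assume that all paths of length less than $D$ are reached, where $D\ge1$.

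\emph{Step 1: a way of reaching new elements.}
An \emph{anchor} at $l$ is a homogeneous element of $e_l\C\bar Be_o$ if $l$ is a branch vertex, and of $\xi_l\C\bar Be_o$ if $l$ is inner. Let $\zeta$ be an anchor at a vertex $l$ of a cycle $C$. Then $\zeta=\bv(\nu)$ for some $\nu\in\mathsf K$:
\begin{itemize}
\item if $h_l\ne0$, take $\nu=\iota(\kappa^{-1}\zeta)$;
\item if $l$ is inner and $\zeta=\xi_l\zeta'$, take $\nu=\iota(\zeta')$;
\item if $l$ is a branch vertex with $h_l=0$, take $\nu=\pm\Gamma\iota(\zeta)$.
\end{itemize}

Suppose that $\iota\theta\bv$ lies in the algebra generated by our operators, and that $\theta$ has no constant term at a branch vertex. At an inner vertex $i$ we have $\bv_i=\xi_ig_i$ on $\mathsf K$. So $\iota\theta\bv$ raises the filtration. By the induction hypothesis, $\nu$ is congruent to an element of $\mathsf S$ modulo terms of degree at least $D$. Applying $\iota\theta\bv$, we obtain:
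\begin{equation}\label{rule}
\text{if $\bar\theta$ is the lowest term of $\theta e_l$ and $\deg\bar\theta\zeta=D$, then $\bar\theta\zeta$ is reached.}
\end{equation}

The only element in Lemma~\ref{cycleops} with constant terms is $\theta=\theta_{0,0}^H$. They are $c\,e_l$, at the vertices $l$ whose two edges on $C$ both have the value $H$. Here $c$ is the value of $(\Delta(s)/(s+H)^\ell)^k$ at $s=-H$, which is nonzero. These vertices have $h_l=0$. Put
$$\theta^\flat=\theta-c^{-1}\sum_l\theta e_l\theta,$$
where $l$ runs over the branch vertices among them. By Lemma~\ref{vertexops}(1), the operator $\iota\theta^\flat\bv$ lies in our algebra. So \eqref{rule} applies to $\theta^\flat$, which agrees with $\theta$ at all other vertices. It also applies to $\theta\kappa\theta$, which has no constant term and corresponds to the square of $\iota\theta\bv$.

\emph{Step 2: reduction to a few paths.}
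We show that $u\zeta$ is reached whenever $\zeta$ is an anchor at $l$, $u$ is a path starting at $l$, and $\deg u\zeta=D$. If $l$ is a branch vertex, we require $u$ to have positive length. The case $\zeta=e_o$ then completes the induction on $D$.

We use induction on the length of $u$. If $u$ meets a branch vertex at an intermediate time, we cut it there and are done. So we may assume that $u$ runs inside a chain of edges whose interior vertices are inner. Choose a cycle $C$ containing this chain. All edges of the chain have the same value $H$.

Interchanging $xy$ and $yx$ at an inner vertex $i$ changes $u\zeta$ by an element $u_2\xi_iu_1\zeta$. This element is reached, since $\xi_iu_1\zeta$ is an anchor and $u_2$ is shorter than $u$. So such interchanges are allowed.

Suppose that $u$ has length at least three, contains both $x$ and $y$, and starts or ends at a branch vertex. Then interchanges make it visit that vertex at an intermediate time, and we are done. The following cases remain.

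\emph{Step 3: the remaining paths.}

(1) The path $u$ has positive length and goes in one direction. Apply \eqref{rule} to $x^d$ or $y^d$.

(2) The path $u$ is trivial and $l$ is inner. Apply \eqref{rule} to $\theta^\flat$, whose lowest term at $l$ is $ce_l$.

(3) The path $u$ has $p\ge1$ letters $x$ and $r\ge1$ letters $y$, and both its ends are inner. If some rearrangement of its letters meets a branch vertex, we are done. Otherwise all the rearrangements are congruent modulo reached elements. Moreover, for each of the paths $x^{p_1}y^rx^{p_2}e_l$, all $r+2$ edges in the denominator of \eqref{theta} lie in the chain. Terms with fewer letters $y$ do not contribute to $\theta_{p,r}^H$. So the lowest term of $\theta_{p,r}^He_l$ is $c\,u_{p,r}e_l$. Hence $(p+1)u\zeta$ is reached.

(4) After orienting $C$ suitably, $u=yxe_l$, where $l$ is a branch vertex and $l+1$ is inner. Then $H_l=H_{l+1}=H$. In \eqref{theta}, the path $yxe_l$ has the edges $l-1,l,l+1$ in its denominator, and $xye_l$ has the edges $l-2,l-1,l$.

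Suppose that $h_l\ne0$, so that $H_{l-1}\ne H$. The lowest term of $\theta^\flat e_l$ is $(c'yx+c''xy)e_l$ with $c'\ne0$. If $c''\ne0$, then $H_{l-2}=H\neq H_{l-1}$. In that case $l-1$ is a branch vertex, so $xy\zeta$ is already reached. Hence $yx\zeta$ is reached.

Suppose that $h_l=0$. The lowest term of $\theta^H_{1,1}e_l$ is $c\,yxe_l$ or $c(yx+xy)e_l$. The lowest term of $\theta\kappa\theta e_l$ is $c^2(xy-yx)e_l$. Again $yx\zeta$ is reached.
\end{proof}

\end{document}
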